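\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LL}{ll}

\title{Non-semisimple squares of irreducible representations of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be an irreducible representation of a general linear group over a non-archimedean local field. Lapid and M\'inguez asked whether the induced representation $\pi\times\pi$ is always semisimple, or at least whether the leading term of its standard intertwining operator is invertible. We answer both questions in the negative, and show that the failure is typical. Among the representations attached to permutations of $k$ letters, the proportion having either property is exponentially small, and for almost all of them the Loewy length of $\pi\times\pi$ grows at least linearly with $k$. When $\pi$ arises from a square-irreducible representation by adding one extremal segment, we prove an exact criterion for semisimplicity and determine the endomorphism algebra of $\pi\times\pi$. The proofs are based on calculations of Jacquet modules.
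\end{abstract}

\section{Introduction}

Parabolic induction is the basic operation in the representation theory of general linear groups over a non-archimedean local field $F$. Zelevinsky \cite{Zel} used it to classify the irreducible representations $Z(\m)$ by multisegments $\m$. The composition factors of a product $Z(\m)\times Z(\n)$ can in principle be computed from Kazhdan--Lusztig polynomials, but much less is known about its subrepresentations, even if $\m=\n$.

An irreducible representation $\pi$ is called square-irreducible if $\pi\times\pi$ is irreducible. Leclerc \cite{Lec} discovered that not every $\pi$ has this property. Square-irreducible representations are by now well behaved objects. By the work of Kang, Kashiwara, Kim and Oh \cite{KKKO1}, adapted to $p$-adic groups by Lapid and M\'inguez \cite{LM2}, they are those for which the leading term $R_{\pi,\pi}$ of the standard intertwining operator on $\pi\times\pi$ is a scalar, and their products with arbitrary irreducible representations have irreducible socles. In \cite{LM2} they are classified in the regular case, in terms of the smoothness of Schubert varieties.

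In the same paper Lapid and M\'inguez raised the question of what remains true in general. Is $\pi\times\pi$ always semisimple? Is at least $R_{\pi,\pi}$ always an isomorphism? The purpose of this paper is to settle these questions.

The closest earlier work is geometric. Aizenbud and Lapid \cite{AL} defined an operation $*$ on irreducible components of Lusztig's nilpotent varieties, which is conjecturally related to socles of products \cite{LM3,LM4}. There are non-rigid components $C$ for which $C*C$ is rigid \cite[Section 2]{LM4}, and this suggests that the answer should be negative. We are not aware of an earlier proof, or of lower bounds for the Loewy length of $\pi\times\pi$. We do not use these conjectures, nor any computer calculation.

The idea of the proof is to look at the Jacquet modules of $\pi\times\pi$ in two ways. Removing both copies of an extremal segment gives the square of a smaller representation, and in this way we construct many constituents. Removing only one copy gives an extension of two products. If the smaller representation is square-irreducible, each of them has an irreducible socle of multiplicity one, and this leaves room for at most two irreducible subrepresentations. Suitable multisegments with five segments have at least three constituents of the first kind. The use of extremal parts of Jacquet modules is familiar from \cite{Jan,Min,LM1,LM2}, and our handling of orders of poles follows \cite{KKKO2,LM2}.

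We now state the results; the notation is explained in Section 2. Let $\m=[a_1,b_1]+\dots+[a_k,b_k]$, where $b_1>\dots>b_k$, the $a_i$ are distinct, and $a_i\le b_k+1$ for all $i$. Let $w\in S_k$ be defined by $w(i)<w(j)\Leftrightarrow a_i<a_j$. We then say that $\m$ is \emph{of type $w$}. For instance, $\m_w=\sum_{i=1}^k[w(i),2k-i]$ is of type $w$. Let $N(w)$ be the largest number of pairwise disjoint intervals $\{i,\dots,i+4\}$ on which $w$ has the pattern $45123$, that is,
\[
w(i+2)<w(i+3)<w(i+4)<w(i)<w(i+1).
\]
We write $\LL$ for the Loewy length. The integer $d(\pi,\sigma)\ge0$ is the order of vanishing of the composition of the two renormalized intertwining operators between $\pi\times\sigma$ and $\sigma\times\pi$. It is zero exactly when $R_{\pi,\sigma}$ is invertible.

\begin{theorem}\label{main}
Let $\m$ be of type $w$, and let $\pi=Z(\m)$. Then
\[
\LL(\pi\times\pi)\ge 2N(w)+1\qquad\text{and}\qquad d(\pi,\pi)\ge N(w).
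\]
If $N(w)\ge1$, then $\pi\times\pi$ is not semisimple, $R_{\pi,\pi}^2=0$, and $Z(2\m)$ is neither a subrepresentation nor a quotient of $\pi\times\pi$.

The proportion of $w\in S_k$ with $N(w)=0$ is at most $(119/120)^{\lfloor k/5\rfloor}$, and the proportion with $\LL(Z(\m_w)\times Z(\m_w))\ge k/400$ tends to $1$ as $k\to\infty$.
\end{theorem}

A concrete example is the representation
\[
Z([4,8]+[5,7]+[1,6]+[2,5]+[3,4])
\]
of $GL_{20}(F)$. Its square falls under case (3) of our second result.

\begin{theorem}\label{tri}
Let $\m=\Delta+\m'$, where the end of the segment $\Delta$ is larger than the ends of all segments of $\m'$. Suppose that $\sigma=Z(\m')$ is square-irreducible, and let $\pi=Z(\m)$.
\begin{enumerate}[(1)]
\item If $d(\pi,\sigma)=0$, then $\pi\times\pi$ is irreducible.
\item If $d(\pi,\sigma)=1$, then $\pi\times\pi\cong Z(2\m)\oplus Q$ for an irreducible $Q\not\cong Z(2\m)$, and $R_{\pi,\pi}$ is invertible.
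\item If $d(\pi,\sigma)\ge2$, then the socle and the cosocle of $\pi\times\pi$ are isomorphic to the same irreducible representation $Q\not\cong Z(2\m)$. The image of $R_{\pi,\pi}$ is the socle, $R_{\pi,\pi}^2=0$, and $\End(\pi\times\pi)=\C\oplus\C R_{\pi,\pi}$.
\end{enumerate}
\end{theorem}

Case (1) is essentially contained in \cite[Section 2]{LM2}, and Leclerc's example belongs to case (2). Case (3) shows that $\pi\times\pi$ can have an irreducible socle without being irreducible. We do not obtain a classification of all $\pi$ with semisimple square.

The paper is organized as follows. Section 2 fixes the notation and states the results which we use. Sections 3 and 4 treat the two kinds of Jacquet modules described above. The main results are proved in Section 5.

\section{Preliminaries}

All representations are smooth and, except for the families introduced below, complex and of finite length. We write $\times$ for normalized parabolic induction, $\nu=|\det|$, and $\tau\le A$ if the irreducible representation $\tau$ is a subquotient of $A$. The Loewy length $\LL(A)$ is the smallest length of a filtration of $A$ with semisimple quotients. We say that $A$ is SI if $\soc A$ is irreducible and occurs in $A$ with multiplicity one. In that case $\End(A)=\C$, and $A$ is irreducible if $\soc A$ is isomorphic to a quotient of $A$.

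Fix an irreducible cuspidal representation $\rho$ of some $GL_r(F)$. In the example of the introduction, $\rho$ is the trivial character of $GL_1(F)$. A segment is an interval $[a,b]$ of integers, with beginning $a$ and end $b$, and
\[
Z([a,b])=\soc(\nu^a\rho\times\dots\times\nu^b\rho).
\]
Two segments are linked if their union is a segment different from both. The product $Z(\Delta)\times Z(\Gamma)$ is irreducible unless $\Delta$ and $\Gamma$ are linked.

For a multisegment $\m=\Delta_1+\dots+\Delta_k$, numbered so that the ends do not increase, put $\zeta(\m)=Z(\Delta_1)\times\dots\times Z(\Delta_k)$. Let $\supp\m$ be the sum of the $\Delta_i$, regarded as a multiset of integers. We use the following facts \cite{Zel,LM1}.
\begin{itemize}
\item The representation $\zeta(\m)$ is SI. Its socle $Z(\m)$ runs bijectively through the irreducible representations with cuspidal support in $\{\nu^i\rho:i\in\mathbb Z\}$.
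\item $Z(\m+\n)$ occurs in $Z(\m)\times Z(\n)$ with multiplicity one.
\item The contragredient of $Z(\m)$ is obtained by replacing $\rho$ with its contragredient and each $[a,b]$ with $[-b,-a]$.
\end{itemize}
For irreducible $A$ and $B$, the Gelfand--Kazhdan involution gives
\begin{equation}\label{GK}
\soc(A\times B)\cong\cosoc(B\times A);
\end{equation}
see \cite[Proposition 2.1]{GM}.

Let $\s$ be a multiset of integers and $A$ a representation of $GL_n(F)$. Consider the normalized Jacquet module of $A$ with respect to $GL_{r|\s|}\times GL_{n-r|\s|}$. We denote by $J_\s(A)$ its direct summand on which the first factor has cuspidal support $\{\nu^i\rho:i\in\s\}$. The functor $J_\s$ is exact. We have $J_\s(Z([a,b]))=0$ unless $\s=[a,x]$ with $a-1\le x\le b$.

\begin{theorem}[Geometric lemma, \cite{BZ}]\label{geom}
The representation $J_\s(A\times B)$ has a filtration indexed by the decompositions $\s=\s_1+\s_2$, with pieces induced from $J_{\s_1}(A)\otimes J_{\s_2}(B)$. If $J_{\s_1}(A)=A_1\otimes A_2$ and $J_{\s_2}(B)=B_1\otimes B_2$, the corresponding piece is $(A_1\times B_1)\otimes(A_2\times B_2)$. The piece with $\s_2=0$ is a quotient.
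\end{theorem}

We turn to intertwining operators; see \cite[IV.1, IV.3]{Wal} and \cite[Section 2]{LM2}. Let $\OO$ be the localization of $\C[X]$ at $t=X-1$. Let $A_X$ be the twist of $A\otimes\OO$ by the character $g\mapsto X^{\mathrm{val}(\det g)}$. The standard intertwining operator $M_{A,B}$ from $A_X\times B$ to $B\times A_X$ is defined over $\C(X)$. Let $p(A,B)$ be the smallest integer for which $t^{p(A,B)}M_{A,B}$ is defined over $\OO$. The reduction of this operator modulo $t$ is a non-zero map
\[
R_{A,B}:A\times B\to B\times A.
\]
Standard operators are functorial and multiplicative. Hence, for a non-zero subrepresentation $B\subset B_1\times B_2$,
\begin{equation}\label{sub}
p(A,B)\le p(A,B_1)+p(A,B_2),
\end{equation}
with equality if and only if $(1\times R_{A,B_2})\circ(R_{A,B_1}\times1)$ is non-zero on $A\times B$. The analogous statement holds in the first variable.

Now let $A$ and $B$ be irreducible. Over $\C(X)$ the representation $A_X\times B$ is absolutely irreducible, since its factors lie on different cuspidal lines. So every intertwining map $A_X\times B\to B\times A_X$ over $\OO$ is an $\OO$-multiple of $t^{p(A,B)}M_{A,B}$. Replacing $X$ by $X^{-1}$ in $M_{B,A}$ and twisting, we get the standard operator in the opposite direction. The composition of the two is a non-zero scalar in $\C(X)$. Let $\alpha(A,B)\in\mathbb Z$ be the order of its pole at $t=0$. By multiplicativity, $\alpha$ is a symmetric biadditive function of the cuspidal supports. Put
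\[
d(A,B)=p(A,B)+p(B,A)-\alpha(A,B).
\]
The following properties are immediate.
\begin{enumerate}[(D1)]
\item $d(A,B)$ is the smallest $t$-adic valuation of a non-zero scalar which factors over $\OO$ as $A_X\times B\to B\times A_X\to A_X\times B$.
\item $R_{B,A}R_{A,B}$ is a scalar, which is non-zero if and only if $d(A,B)=0$. Thus $R_{A,B}$ is invertible if and only if $d(A,B)=0$.
\item If $B\subset B_1\times\dots\times B_l$ with all $B_i$ irreducible, then $d(A,B)\le\sum_i d(A,B_i)$.
\end{enumerate}
For the pair $\nu\rho$, $\rho$ both standard operators are regular and their composition has a simple zero \cite{Sil}, so that $d(\nu\rho,\rho)=1$.

The functors $J_\s$ and Theorem \ref{geom} also apply to $A_X\times B$ and $B\times A_X$, compatibly with reduction modulo $t$. Indeed, the geometric lemma gives finite filtrations of their Jacquet modules, on whose pieces the Bernstein center of the first factor acts by $\OO$-valued characters. Characters with different reductions have comaximal kernels, so the Jacquet module is a direct sum according to the reduction.

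\begin{theorem}[\cite{KKKO1}, {\cite[Section 2]{LM2}}]\label{kkko}
An irreducible representation $\sigma$ is square-irreducible if and only if $R_{\sigma,\sigma}$ is a scalar. In that case $\sigma\times\tau$ and $\tau\times\sigma$ are SI for every irreducible $\tau$.
\end{theorem}

For such $\sigma$ we have $2p(\sigma,\sigma)=\alpha(\sigma,\sigma)$. By (\ref{GK}), the image of each of $R_{\sigma,\tau}$ and $R_{\tau,\sigma}$ is the socle of its target. Therefore $d(\tau,\sigma)=0$ if and only if $\tau\times\sigma$ is irreducible. If it is reducible, both operators vanish on the socles of their sources.

The next result is the special case of the main theorem of \cite{LM2} in which smoothness is tested at the base point of the Schubert variety, combined with the criterion of \cite{LS}.

\begin{theorem}[Lapid--M\'inguez]\label{smooth}
Let $\m$ be of type $w$. Then $Z(\m)$ is square-irreducible if and only if $w$ avoids the patterns $3412$ and $4231$.
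\end{theorem}

\section{Jacquet modules of squares I: cutting a multisegment}

Fix an integer $c$. For a multisegment $\m$ write $\m=\m^++\m^-$, where $\m^+$ consists of the segments with end larger than $c$. The following lemma is of a standard kind, and we include its proof for completeness.

\begin{lemma}\label{cut}
Let $\pi=Z(\m)$, $\pi^\pm=Z(\m^\pm)$ and $\s=\supp(2\m^+)$.
\begin{enumerate}[(1)]
\item If $J_{\s'}(\pi)\ne0$ and $\s'$ contains all elements of $\supp\m$ larger than $c$, with their multiplicities, then $\s'\ge\supp\m^+$.
\item $\pi\hookrightarrow\pi^+\times\pi^-$ and $J_{\supp\m^+}(\pi)\cong\pi^+\otimes\pi^-$.
\item $J_\s(\pi\times\pi)\cong(\pi^+\times\pi^+)\otimes(\pi^-\times\pi^-)$.
\item Let $Z(\kk)\le\pi\times\pi$. Then $J_\s(Z(\kk))\cong Z(\kk^+)\otimes Z(\kk^-)$ if $\supp\kk^+=\s$, and $J_\s(Z(\kk))=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\m=\sum[a_i,b_i]$. In (1) we have $J_{\s'}(\zeta(\m))\neq0$, so $\s'=\sum[a_i,x_i]$ with $a_i-1\le x_i\le b_i$. The complement $\sum[x_i+1,b_i]$ has no element larger than $c$. Hence $x_i=b_i$ whenever $b_i>c$.

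The embedding in (2) follows from $\pi^+\times\pi^-\subset\zeta(\m^+)\times\zeta(\m^-)=\zeta(\m)$. By (1), applied to $\pi^+$, only one piece of the geometric lemma contributes to $J_{\supp\m^+}(\pi^+\times\pi^-)$, namely $\pi^+\otimes\pi^-$. Since $J_{\supp\m^+}(\pi)\ne0$ by Frobenius reciprocity, (2) follows.

Suppose that $\s'=\s_1+\s_2$ contains all elements of $\supp(2\m)$ larger than $c$, and that $J_{\s_1}(\pi)$ and $J_{\s_2}(\pi)$ are non-zero. By (1),
\begin{equation}\label{both}
\s_1\ge\supp\m^+\qquad\text{and}\qquad\s_2\ge\supp\m^+.
\end{equation}
For $\s'=\s$ both are equalities, which proves (3).

In (4) we have $J_{\supp\kk^+}(\pi\times\pi)\ne0$ by (2), so (\ref{both}) gives $\supp\kk^+\ge\s$. If $J_\s(Z(\kk))\ne0$, then (1) gives the opposite inequality. It remains to apply (2).
\end{proof}

\begin{proposition}\label{inherit}
We keep the notation of Lemma \ref{cut}.
\begin{enumerate}[(1)]
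\item The map $\kk\mapsto(\kk^+,\kk^-)$ is a bijection from the set of $\kk$ with $Z(\kk)\le\pi\times\pi$ and $\supp\kk^-=\supp(2\m^-)$ onto the set of pairs $(\kk_1,\kk_2)$ with $Z(\kk_1)\le\pi^+\times\pi^+$ and $Z(\kk_2)\le\pi^-\times\pi^-$.
\item If $Z(2\m)\hookrightarrow\pi\times\pi$, then $Z(2\m^\pm)\hookrightarrow\pi^\pm\times\pi^\pm$ for both signs.
\item $\LL(\pi\times\pi)\ge\LL(\pi^+\times\pi^+)+\LL(\pi^-\times\pi^-)-1$.
\item $d(\pi,\pi)\ge d(\pi^+,\pi^+)+d(\pi^-,\pi^-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{cut}(3),(4) and the exactness of $J_\s$.

By Lemma \ref{cut}(4), $J_\s$ takes semisimple subquotients of $\pi\times\pi$ to semisimple representations. Hence $\LL(\pi\times\pi)\ge\LL(J_\s(\pi\times\pi))$. For an outer tensor product we have $\LL(A\otimes B)\ge\LL(A)+\LL(B)-1$, because $\mathrm{rad}^{i+j}(A\otimes B)\supset\mathrm{rad}^iA\otimes\mathrm{rad}^jB$. This proves (3).

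The proof of Lemma \ref{cut}(3) also gives
\begin{align*}
J_\s(\pi_X\times\pi)&\cong(\pi^+_X\times\pi^+)\otimes_\OO(\pi^-_X\times\pi^-),\\
J_\s(\pi\times\pi_X)&\cong(\pi^+\times\pi^+_X)\otimes_\OO(\pi^-\times\pi^-_X).
\end{align*}
These are absolutely irreducible over $\C(X)$. The tensor product of the renormalized standard operators for $\pi^+$ and $\pi^-$ is non-zero modulo $t$. It therefore generates the $\OO$-module of intertwining maps between them, in either direction. Applying $J_\s$ to a factorization as in (D1), we obtain (4).
\end{proof}

\section{Jacquet modules of squares II: removing one segment}

In this section $\m=\Delta+\m'$, $\pi$ and $\sigma$ are as in Theorem \ref{tri}. We write $\Delta=[a,b]$ and put
\[
\delta=Z(\Delta),\qquad\Pi=\pi\times\pi,\qquad L=Z(2\m),\qquad\lambda=Z(\m+\m').
\]
We abbreviate $J=J_{\supp\Delta}$ and $J_2=J_{\supp(2\Delta)}$. Lemma \ref{cut} with $c=b-1$ gives $\pi\hookrightarrow\delta\times\sigma$ and $J(\pi)\cong\delta\otimes\sigma$. It also shows that
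\begin{equation}\label{top}
J_2(\Pi)\cong(\delta\times\delta)\otimes(\sigma\times\sigma)\cong J_2(L)
\end{equation}
is irreducible.

\begin{lemma}\label{seq}
Let $A=\delta\otimes(\pi\times\sigma)$ and $B=\delta\otimes(\sigma\times\pi)$.
\begin{enumerate}[(1)]
\item $A$ and $B$ are SI, $\soc A\cong\cosoc B\cong\delta\otimes\lambda$, and $\cosoc A\cong\soc B$.
\item There is a non-split exact sequence $0\to A\to J(\Pi)\to B\to0$.
\item If $S\le\Pi$ and $\delta\otimes\lambda\le J(S)$, then $S\cong L$.
\item $J(M)\ne0$ for every non-zero subrepresentation or quotient $M$ of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\pi\times\sigma\hookrightarrow\delta\times\sigma\times\sigma\cong\delta\times Z(2\m')\hookrightarrow\zeta(\m+\m'),
\]
so $\soc(\pi\times\sigma)\cong\lambda$. The rest of (1) follows from Theorem \ref{kkko} and (\ref{GK}).

Let $\supp\Delta=\s_1+\s_2$ with $J_{\s_1}(\pi)$ and $J_{\s_2}(\pi)$ non-zero. The summand which contains $b$ is all of $\supp\Delta$, by Lemma \ref{cut}(1). So Theorem \ref{geom} gives the exact sequence. By Frobenius reciprocity and (\ref{top}), the space
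\[
\Hom\big(J(\Pi),\delta\otimes(\delta\times\sigma\times\sigma)\big)\cong\Hom(\Pi,\delta\times\delta\times\sigma\times\sigma)\cong\End(J_2(\Pi))
\]
is one-dimensional. But $A$ embeds in $\delta\otimes(\delta\times\sigma\times\sigma)$, and $B$ maps onto its socle $\delta\otimes\lambda$. Hence the sequence does not split.

We have $J(\lambda)\ne0$ by Lemma \ref{cut}(2). If $\delta\otimes\lambda\le J(S)$, the transitivity of Jacquet modules thus gives $J_2(S)\ne0$. Now (3) follows from (\ref{top}).

A non-zero subrepresentation of $\Pi$ embeds in $\delta\times(\sigma\times\pi)$, so $J$ does not annihilate it. By (\ref{GK}), every irreducible quotient of $\Pi$ is isomorphic to a subrepresentation. This proves (4).
\end{proof}

\begin{proposition}\label{dich}
Suppose that $\Pi$ is reducible. Then $\pi\times\sigma$ is reducible, and the conclusion of either case (2) or case (3) of Theorem \ref{tri} holds.
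\end{proposition}

\begin{proof}
The proof consists of three claims and a final case distinction.

\begin{itemize}
\item Claim 1: If $M\subset\Pi$ and $L\not\le M$, then $J(M)$ embeds in $B$. Moreover, $\Pi$ has at most one irreducible subrepresentation not isomorphic to $L$.
\end{itemize}
By Lemma \ref{seq}(3), $\soc A$ does not occur in $J(M)$. Hence $J(M)\cap A=0$. If $S_1$ and $S_2$ were distinct irreducible subrepresentations not isomorphic to $L$, then $J(S_1)\oplus J(S_2)$ would embed in $B$. Both summands are non-zero, while $\soc B$ is irreducible.

\begin{itemize}
\item Claim 2: Suppose that $0\ne M\subset\Pi$, that $L\not\le M$, and that $M$ is isomorphic to a quotient of $\Pi$. Then $M$ is irreducible and $J(M)\cong\soc B$.
\end{itemize}
By Claim 1, $J(M)$ is SI with socle $\soc B$. Consider a surjection $J(\Pi)\to J(M)$. The cokernel of its restriction to $A$ is a quotient of $B$ in which $\cosoc B\cong\delta\otimes\lambda$ does not occur. So this cokernel is zero, and $J(M)$ is a quotient of $A$. Its cosocle is therefore $\cosoc A\cong\soc B$, and $J(M)$ is irreducible.

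Let $S\subset M$ be irreducible. Then $J(S)\neq0$, so $J(M/S)=0$. Since $M/S$ is a quotient of $\Pi$, Lemma \ref{seq}(4) gives $M=S$.

\begin{itemize}
\item Claim 3: $\End(\Pi)=\C\oplus\C T$, where the image $Q$ of $T$ is irreducible and not isomorphic to $L$.
\end{itemize}
The action on the irreducible representation $J_2(\Pi)$ defines an algebra homomorphism $\chi:\End(\Pi)\to\C$. Since $\Pi$ is reducible, $R_{\pi,\pi}$ is not a scalar, so $\ker\chi\ne0$. The image of a non-zero $T\in\ker\chi$ is annihilated by $J_2$, so $L$ does not occur in it. By Claim 2 this image is irreducible, and by Claim 1 it is a subrepresentation $Q$ independent of $T$. Finally,
\[
\dim\Hom(\Pi,Q)=\dim\Hom(Q,\Pi)=1
\]
by (\ref{GK}) and Claim 1. So $\ker\chi$ is one-dimensional, and Claim 3 follows.

We have $\soc B\cong J(Q)\not\cong\delta\otimes\lambda$, so $\pi\times\sigma$ is reducible. Write $T^2=\kappa T$ with $\kappa\in\C$.

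Suppose that $\kappa\ne0$. Then $\Pi=Q\oplus K$, where $K=\ker T$. As $L$ has multiplicity one in $\Pi$, Claim 1 gives $\soc K\cong L$. By (\ref{GK}) also $\cosoc K\cong L$, and hence $K\cong L$. The algebra $\End(\Pi)$ has no non-zero nilpotent elements, so the scalar $R_{\pi,\pi}^2$ is non-zero. This is the conclusion of case (2).

Suppose that $\kappa=0$. Then $\End(\Pi)$ is local, so $\Pi$ is indecomposable. If $L$ were a subrepresentation, it would also be a quotient by (\ref{GK}). Having multiplicity one, it would be a direct summand, which is impossible. Hence $\soc\Pi=Q\cong\cosoc\Pi$. Write $R_{\pi,\pi}=u+vT$ with $u,v\in\C$ and $v\ne0$. Its square $u^2+2uvT$ is a scalar, so $u=0$. This is the conclusion of case (3).
\end{proof}

To separate the two cases, we compare orders of poles.

\begin{proposition}\label{poles}
\begin{enumerate}[(1)]
\item We have $d(\pi,\sigma)\le d(\pi,\pi)+1$. If $\Pi$ is irreducible, then $d(\pi,\sigma)=0$.
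\item If $d(\pi,\sigma)\ge1$, then $d(\pi,\pi)\le2d(\pi,\sigma)-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in Lemma \ref{seq}(2), we have exact sequences of torsion-free $\OO$-modules
\begin{gather*}
0\to\delta\otimes(\pi_X\times\sigma)\to J(\pi_X\times\pi)\to\delta_X\otimes_\OO(\sigma_X\times\pi)\to0,\\
0\to\delta_X\otimes_\OO(\pi\times\sigma_X)\to J(\pi\times\pi_X)\to\delta\otimes(\sigma\times\pi_X)\to0.
\end{gather*}
Let $\delta$ be a representation of $GL_l(F)$, and let $z\in GL_l(F)$ be the scalar matrix given by a uniformizer. It acts on $\delta$ by some $\omega\in\C^\times$, and on $\delta_X$ by $\omega X^l$.

Let $U:\pi_X\times\pi\to\pi\times\pi_X$ and $U':\pi\times\pi_X\to\pi_X\times\pi$ be the renormalized standard operators. Thus $U$ reduces to $R_{\pi,\pi}$, and $U'U$ is a scalar of valuation $d(\pi,\pi)$. Restricting $J(U)$ to the left term of the first sequence and projecting to the right term of the second, we obtain
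\[
\beta:\delta\otimes(\pi_X\times\sigma)\to\delta\otimes(\sigma\times\pi_X).
\]
The map $J(U')\circ(z-\omega X^l)$ vanishes on the left term of the second sequence, so it factors through $\delta\otimes(\sigma\times\pi_X)$. In particular, $z$ acts on its image by $\omega$. The projection of this image to $\delta_X\otimes_\OO(\sigma_X\times\pi)$ is then annihilated by $\omega(1-X^l)$, and is therefore zero. We obtain
\[
\gamma:\delta\otimes(\sigma\times\pi_X)\to\delta\otimes(\pi_X\times\sigma),\qquad\gamma\beta=\omega(1-X^l)\,U'U.
\]
The last scalar has valuation $d(\pi,\pi)+1$. By Schur's lemma for $\delta$, the maps $\beta$ and $\gamma$ come from intertwining maps between $\pi_X\times\sigma$ and $\sigma\times\pi_X$. So (D1) gives the inequality in (1).

If $\Pi$ is irreducible, then $d(\pi,\pi)=0$ and $U$ reduces to a scalar. Hence $\beta$ reduces to a multiple of the composition $A\to J(\Pi)\to B$, which is zero. Replacing $\beta$ by $t^{-1}\beta$, we get $d(\pi,\sigma)=0$.

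We now prove (2). Let $f:\Pi\to\delta\times\pi\times\sigma$ be the restriction of $R_{\pi,\delta}\times1$ to $\Pi\subset\pi\times\delta\times\sigma$. By Frobenius reciprocity it corresponds to a map $\hat f:J(\Pi)\to A$. The restriction of $\hat f$ to $A$ is a scalar, and this scalar is zero because the sequence of Lemma \ref{seq}(2) does not split. So $\hat f$ factors through $B$. By Lemma \ref{seq}(1), the image of any map $B\to A$ lies in $\soc A$. Thus $f(\Pi)\subset\delta\times\lambda$.

Since $d(\pi,\sigma)\ge1$, the operator $R_{\pi,\sigma}$ vanishes on $\lambda$. Hence $(1\times R_{\pi,\sigma})\circ f=0$, and (\ref{sub}) gives
\begin{equation}\label{drop}
p(\pi,\pi)\le p(\pi,\delta)+p(\pi,\sigma)-1\le p(\delta,\delta)+p(\sigma,\delta)+p(\pi,\sigma)-1.
\end{equation}

Next, the image of $R_{\sigma,\delta}\times1$ on $\sigma\times\delta\times\sigma$ is $\pi\times\sigma$, which contains $\lambda$. As $\lambda$ has multiplicity one in $\sigma\times\delta\times\sigma$, it does not occur in the kernel. But $\lambda\le\sigma\times\pi$, so $R_{\sigma,\delta}\times1$ is non-zero on $\sigma\times\pi$. Since $R_{\sigma,\sigma}$ is a non-zero scalar, we have the equality
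\[
p(\sigma,\pi)=p(\sigma,\delta)+p(\sigma,\sigma)
\]
in (\ref{sub}). Substituting it into (\ref{drop}), we obtain
\begin{align*}
p(\pi,\pi)&\le\tfrac12\alpha(\delta,\delta)-\tfrac12\alpha(\sigma,\sigma)+\alpha(\pi,\sigma)+d(\pi,\sigma)-1\\
&=\tfrac12\alpha(\pi,\pi)+d(\pi,\sigma)-1.
\end{align*}
This is (2).
\end{proof}

\section{Semisimplicity of squares}

\begin{proof}[Proof of Theorem \ref{tri}]
If $d(\pi,\sigma)=0$, then $\pi\times\sigma$ is irreducible, and so is $\pi\times\pi$ by Proposition \ref{dich}.

Let $d(\pi,\sigma)\ge1$. Then $\pi\times\pi$ is reducible by Proposition \ref{poles}(1), so one of the two alternatives of Proposition \ref{dich} holds. They are distinguished by the invertibility of $R_{\pi,\pi}$, that is, by the vanishing of $d(\pi,\pi)$. By Proposition \ref{poles},
\[
d(\pi,\sigma)-1\le d(\pi,\pi)\le2\big(d(\pi,\sigma)-1\big).
\]
Hence $d(\pi,\pi)=0$ if and only if $d(\pi,\sigma)=1$.
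\end{proof}

\begin{corollary}\label{two}
In the situation of Theorem \ref{tri}, suppose that $\Delta$ is linked to at most two segments of $\m'$, counted with multiplicity. Then $\pi\times\pi$ is semisimple.
\end{corollary}

\begin{proof}
Let $\Delta=[a,b]$ and $\delta=Z(\Delta)$, and let $\Gamma=[x,y]$ be a segment of $\m'$. If $\Gamma$ is not linked to $\Delta$, then $d(\delta,Z(\Gamma))=0$. Otherwise $x<a\le y+1\le b$ and, omitting empty segments,
\[
\delta\hookrightarrow Z([a,y])\times\nu^{y+1}\rho\times Z([y+2,b]),\qquad Z(\Gamma)\hookrightarrow Z([x,y-1])\times\nu^y\rho.
\]
Two applications of (D3) give
\[
d(\delta,Z(\Gamma))\le d(\nu^{y+1}\rho,Z(\Gamma))\le d(\nu^{y+1}\rho,\nu^y\rho)=1.
\]
Since $\sigma\hookrightarrow\zeta(\m')$, it follows that $d(\delta,\sigma)\le2$.

If $d(\delta,\sigma)=0$, then $d(\pi,\sigma)=0$ by (D3). Otherwise $R_{\delta,\sigma}$ vanishes on $\pi=\soc(\delta\times\sigma)$. As $R_{\sigma,\sigma}$ is a scalar, the inequality $p(\pi,\sigma)\le p(\delta,\sigma)+p(\sigma,\sigma)$ is then strict. Together with $p(\sigma,\pi)\le p(\sigma,\delta)+p(\sigma,\sigma)$, this gives $d(\pi,\sigma)\le d(\delta,\sigma)-1\le1$.
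\end{proof}

Three linked segments are already enough for case (3).

\begin{proposition}\label{five}
Let $\m$ be of type $45123$ and $\pi=Z(\m)$. Then case (3) of Theorem \ref{tri} holds. In particular, $\LL(\pi\times\pi)\ge3$ and $d(\pi,\pi)\ge1$.
\end{proposition}

\begin{proof}
Write $\m=\Delta_1+\dots+\Delta_5$ with ends $b_1>\dots>b_5$. Then $\Delta_3$ has the smallest beginning. The multisegments
\[
\m-\Delta_1,\qquad\m-\Delta_5,\qquad\m-\Delta_3,\qquad\m-\Delta_3-\Delta_5
\]
are of types $4123$, $3412$, $3412$ and $231$, respectively. By Theorem \ref{smooth}, the first and the last of them give square-irreducible representations, and the other two do not. So Theorem \ref{tri} applies with $\Delta=\Delta_1$, and it is enough to show that $\pi\times\pi$ has length at least three.

The square of $Z(\m-\Delta_5)$ is reducible and contains $Z(2(\m-\Delta_5))$ only once. So it has a constituent $Z(\n)$ with $\n\ne2(\m-\Delta_5)$. Proposition \ref{inherit}(1) with $c=b_5$ gives
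\[
Z(\kk)\le\pi\times\pi,\qquad\kk=\n+2\Delta_5,\qquad\kk^-=2\Delta_5.
\]
Passing to contragredients turns $\Delta_3$ into the segment with the smallest end. The same argument therefore gives
\[
Z(\kk')\le\pi\times\pi,\qquad\kk'=\n'+2\Delta_3,
\]
where $Z(\n')$ is a constituent of the square of $Z(\m-\Delta_3)$ and $\n'\ne2(\m-\Delta_3)$.

Both $\kk$ and $\kk'$ differ from $2\m$. Suppose that $\kk=\kk'$. Then, for $c=b_5$, we have $(\n')^-=2\Delta_5$. Proposition \ref{inherit}(1), applied to $\m-\Delta_3$, shows that $Z((\n')^+)$ is a constituent of the square of $Z(\m-\Delta_3-\Delta_5)$. This square is irreducible, so $(\n')^+=2(\m-\Delta_3-\Delta_5)$. Hence $\n'=2(\m-\Delta_3)$, a contradiction.

Thus $Z(2\m)$, $Z(\kk)$ and $Z(\kk')$ are three distinct constituents, and case (3) holds. In a representation of Loewy length at most two, every constituent occurs in the socle or in the cosocle. The constituent $Z(2\m)$ does not, so $\LL(\pi\times\pi)\ge3$.
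\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $\{1,\dots,k\}$ into consecutive intervals, $N(w)$ of which carry the pattern $45123$. Let $\m=\m_1+\dots+\m_h$ be the corresponding decomposition, and put $\pi_j=Z(\m_j)$. Since the ends of the segments decrease strictly, this decomposition is obtained by successive cuts as in Section 3. Proposition \ref{inherit}(3),(4) gives
\[
\LL(\pi\times\pi)-1\ge\sum_{j=1}^h\big(\LL(\pi_j\times\pi_j)-1\big),\qquad d(\pi,\pi)\ge\sum_{j=1}^hd(\pi_j,\pi_j).
\]
The two inequalities of the theorem now follow from Proposition \ref{five}.

Let $N(w)\ge1$. Then $\pi\times\pi$ is not semisimple, and $R_{\pi,\pi}^2=0$ by (D2). If $Z(2\m)$ were a subrepresentation of $\pi\times\pi$, Proposition \ref{inherit}(2) would give $Z(2\m_j)\hookrightarrow\pi_j\times\pi_j$ for all $j$, contrary to Proposition \ref{five}. By (\ref{GK}), it is not a quotient either.

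Finally, let $w\in S_k$ be uniformly distributed. Its patterns on the intervals $\{5j-4,\dots,5j\}$, $1\le j\le\lfloor k/5\rfloor$, are independent and uniformly distributed in $S_5$. So $N(w)$ is bounded below by a binomial random variable with parameters $\lfloor k/5\rfloor$ and $1/120$. This variable vanishes with probability $(119/120)^{\lfloor k/5\rfloor}$. By the law of large numbers, it exceeds $k/800$ with probability tending to $1$.
\end{proof}

The preceding results give a complete answer for the multisegments which consist of two nested families, linked to each other in all possible ways.

\begin{corollary}
Let $u,v\ge1$, let $\m$ be of type $(v+1,\dots,v+u,1,\dots,v)$, and let $\pi=Z(\m)$. Then $\pi\times\pi$ is irreducible if $\min(u,v)=1$, semisimple of length two if $u=v=2$, and not semisimple otherwise.
\end{corollary}

\begin{proof}
The first case is Theorem \ref{smooth}. The second follows from Theorem \ref{smooth}, Corollary \ref{two} and Theorem \ref{tri}. If $u\ge2$ and $v\ge3$, the permutation has the pattern $45123$ on $\{u-1,\dots,u+3\}$, and Theorem \ref{main} applies. Passing to the contragredient interchanges $u$ and $v$, which settles the remaining cases.
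\end{proof}

\begin{remark}\rm
If $\rho$ is the trivial character, the representations above correspond to modules over affine Hecke algebras. Quantum affine Schur--Weyl duality \cite{CP} is compatible with products and is an equivalence in large rank. Hence, with the quantum parameter determined by $F$ and $n>40$, the algebra $U_q(\widehat{\mathfrak{sl}}_n)$ has a finite-dimensional simple module $V$ for which $V\otimes V$ is reducible and indecomposable.
\end{remark}

\end{document}
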